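\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ul}{\underline}
\newcommand{\ch}{\circ_{\mathsf h}}
\newcommand{\afmod}{\text{-}\mathrm{afmod}}
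\newcommand{\stmod}{\text{-}\mathrm{stmod}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\comod}{comod}
\DeclareMathOperator{\can}{can}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\title{Strong $\HH$-reduction by restriction and induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the strong $\HH$-reduction theorem of Mackaay, Mazorchuk, Miemietz, Tubbenhauer and Zhang. Restriction to a diagonal $\HH$-cell has an explicit quasi-inverse, and one adjunction verifies both composites. The proof uses no coalgebras and applies to all morphisms of birepresentations, not only the exact ones. We then recover the description of these birepresentations by coalgebras, and the double centralizer theorem.
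\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simple objects of finitary birepresentation theory are the simple transitive birepresentations of \cite{MM}. Each of them has an apex, which is a two-sided cell $\JJ$ of the acting bicategory $\cC$, see \cite{CM}. When $\cC$ is fiab, those with apex $\JJ$ are controlled by a small subquotient $\cC_\HH$, attached to any diagonal $\HH$-cell $\HH\subseteq\JJ$. This was discovered in \cite[Theorem 15]{MMMZ}, as a bijection between equivalence classes. The main result of \cite{MMMTZ}, \emph{strong $\HH$-reduction}, lifts that bijection to a biequivalence
\[
\cC\stmod_\JJ\simeq\cC_\HH\stmod_\HH
\]
and extends it to non-simple birepresentations with exact morphisms, see \cite[Theorems 4.30--4.32]{MMMTZ}. Our aim is to prove this directly.

All earlier proofs known to us first replace birepresentations by coalgebras or algebras, following \cite{Os,MMMT}. In \cite{MMMZ} this is done because no induction functor was available. The proof in \cite{MMMTZ} uses internal cohoms, cotensor products, Morita--Takeuchi theory and a long computation with framed coalgebras. It also relies on Duflo involutions, the cosimplicity criterion of \cite{MMMZ} and the projectivity theorem of \cite{KMMZ}. The recent extension to almost finitary bicategories in \cite{MMV} works with algebras in a completion. See \cite{Mi} for a current survey.

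We construct the induction functor instead. The model is the passage between a ring $R$ and a corner $eRe$, where an $eRe$-module $N$ is sent to $Re\cdot\Hom_{eRe}(eR,N)$. This is how \cite{GMS} treats simple modules over finite semigroups, and the analogy with $\HH$-reduction was pointed out in \cite{MMMZ}, where the restriction used below also appears. For $\HH=\LL\cap\LL^\star$, the role of $eR$ is played by the right cell $\LL^\star$. The role of $\Hom$ is played by a category of module functors, as in the Morita theory of tensor categories \cite[Section 7.12]{EGNO}. Since $\cC$ acts on that category by precomposition, there are no coherence conditions to verify. The only thing to compute is one morphism space (Lemma \ref{lem:key}), and it comes from the adjunction between $F$ and $F^\star$.

Section \ref{s2} contains the cell theory that we need, with proofs. Strong $\HH$-reduction is Theorem \ref{thm:main}, and its proof is complete at the end of Section \ref{s3}. The last two sections are supplements. The statements in \cite{MMMTZ} also display bicategories of coalgebras as intermediate terms, and Section \ref{s4} supplies these. Section \ref{s5} gives a short proof of the double centralizer theorem of \cite{MMMTZ}, with its injectivity condition made precise. We take definitions from \cite{MMMTZ}, but none of its results.

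\section{Fiab bicategories and birepresentations}\label{s2}

\subsection{Notation}

Let $\Bbbk$ be any field. A $\Bbbk$-linear category is \emph{finitary} if it is equivalent to the category of finitely generated projective modules over a finite dimensional algebra. Such a category is Krull--Schmidt and its radical is nilpotent. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$, and $\add$ for the closure under finite direct sums and summands.

Throughout, $\cC$ is a \emph{multifiab} bicategory. It has finitely many objects, finitary morphism categories, bilinear composition, and a weak involution ${}^\star$ such that $F^\star$ is right adjoint to $F$. The counit and unit are $\ev_F\colon FF^\star\to\one$ and $\coev_F\colon\one\to F^\star F$. Since $F^{\star\star}\cong F$, the $1$-morphism $F^\star$ is also left adjoint to $F$, with unit $u_F\colon\one\to FF^\star$. One calls $\cC$ \emph{fiab} if its identity $1$-morphisms are indecomposable. Undefined composites are read as zero, and whiskering is written as juxtaposition.

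The $2$-category $\cC\afmod$ consists of the $\Bbbk$-linear pseudofunctors from $\cC$ to finitary categories, their strong transformations, and modifications. Its morphism categories are denoted by $\Hom_\cC(\M,\M')$. All our statements are invariant under strictification \cite{Po}, so we take $\cC$ and its birepresentations to be strict. A morphism $\Phi$ retains its structure isomorphisms $F\Phi\cong\Phi F$.

A birepresentation $\M$ is \emph{cyclic} if it is generated by one object. It is \emph{simple transitive} if it is non-zero and its only $\cC$-stable ideals are $0$ and $\M$. The \emph{injective abelianization} $\ul{\M}(\tj)$ is the finite abelian category whose injective objects form $\M(\tj)$. Each morphism $\Phi$ has a left exact extension to the abelianizations, and $\Phi$ is called \emph{exact} if this extension is exact. A superscript $\mathrm{ex}$ indicates that only exact morphisms are allowed.

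\begin{lemma}\label{lem:split}
If $X\mid FY$ in a birepresentation, then $u_FX\colon X\to FF^\star X$ is a split monomorphism. In particular, $F\mid FF^\star F$.
\end{lemma}

\begin{proof}
A triangle identity provides a retraction $r$ of $u_FFY$. If $a\colon X\to FY$ has a retraction $p$, then $p\circ r\circ FF^\star a$ is a retraction of $u_FX$.
\end{proof}

The same argument applies to right actions.

\subsection{Cell theory}\label{ss:cells}

For indecomposable $1$-morphisms, one writes $F\leq_LG$, $F\leq_RG$ or $F\leq_JG$ if $G$ is a summand of some $AF$, $FB$ or $AFB$, respectively. The equivalence classes are the left, right and two-sided \emph{cells}. By Lemma \ref{lem:split}, $F$ and $F^\star$ lie in the same two-sided cell. So, for a left cell $\LL$ in a two-sided cell $\JJ$, the set $\LL^\star$ is a right cell in $\JJ$. The intersection $\HH=\LL\cap\LL^\star$ is a \emph{diagonal $\HH$-cell}. It is stable under ${}^\star$ and consists of endomorphisms of the common source $\ti$ of the elements of $\LL$.

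Let $T$ be the direct sum of all indecomposable $1$-morphisms, one from each isomorphism class. If $\JJ$ is maximal for $\leq_J$, then $T$ acts from both sides on the real vector space $\mathbb R\JJ$ with basis $\JJ$. The second part of the next lemma goes back to \cite[Corollary 19]{KM}.

\begin{lemma}\label{lem:PF}
Suppose that $\JJ$ is maximal.
\begin{enumerate}
\item There are $v\in\mathbb R\JJ$ and $d\in(\mathbb R\JJ)^*$, both with positive coordinates, and scalars $\lambda,\rho$ such that
\[
Tv=\lambda v,\quad vT=\rho v,\quad d(Tx)=\lambda d(x),\quad d(xT)=\rho d(x)\qquad(x\in\mathbb R\JJ).
\]
\item For each left cell $\LL\subseteq\JJ$, composition on the left with any $1$-morphism preserves $\add\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $x\mapsto TxT$ has a matrix with positive entries. By the Perron--Frobenius theorem, its largest eigenvalue is simple and has positive right and left eigenvectors $v$ and $d$. Multiplication by $T$ on either side commutes with this operator, and therefore rescales $v$ and $d$. The two scalars agree because $d(v)>0$. This proves (1).

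Let $S\subseteq\JJ$ be upward closed for $\leq_L$. Write $v=v'+v''$, with $v'$ supported on $S$ and $v''$ on its complement. Then $Tv'$ is supported on $S$ and $Tv'\leq\lambda v$, so $Tv'\leq\lambda v'$. Applying $d$ shows that equality holds. Hence $Tv''=\lambda v''$, and the complement of $S$ is upward closed too. Thus $\leq_L$ is symmetric on $\JJ$, which gives (2).
\end{proof}

Keep $\JJ$ maximal. Applying ${}^\star$ shows that $\add\LL^\star$ is preserved by composition on the right. Consequently,
\begin{equation}\label{eq:corner}
BF\in\add\HH\qquad\text{for all }B\in\add\LL^\star,\ F\in\add\LL.
\end{equation}
In particular, $\HH$ is non-empty, as $F^\star F\neq0$ for $F\in\LL$.

Let $\cC[\JJ]$ be the $2$-full subbicategory on the additive closure of $\JJ$ and the identities of its sources and targets. Define $\cC[\HH]$ in the same way. Both are multifiab. For $F,G\in\JJ$, Lemma \ref{lem:split} shows that
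\[
G\mid AFB\quad\Longrightarrow\quad G\mid(GG^\star AFF^\star)\,F\,(F^\star FBG^\star G),
\]
and likewise for one-sided products. The bracketed factors lie in $\add\JJ$, and they lie in $\add\HH$ if $F,G\in\HH$. Hence $\JJ$ is a maximal two-sided cell of $\cC[\JJ]$, with the same left cells as before. Similarly, $\HH$ is a left cell, a right cell and a maximal two-sided cell of $\cC[\HH]$.

\subsection{Birepresentations with a given apex}

Now let $\JJ$ be any two-sided cell. The indecomposable objects of a birepresentation $\M$ are preordered by the relation ``$X\mid FY$ for some $F$''. Each equivalence class $\Omega$ gives one weak Jordan--H\"older constituent of $\M$, see \cite{MM}. A $1$-morphism $F$ acts non-trivially on this constituent precisely when $X'\mid FX$ for some $X,X'\in\Omega$. The \emph{apex} of the constituent is the greatest two-sided cell acting non-trivially on it.

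Let $\cC\afmod_\JJ$ be the $1$- and $2$-full subcategory of $\cC\afmod$ on those $\M$ whose constituents all have apex $\JJ$. Let $\cC\stmod_\JJ$ be the one on the simple transitive birepresentations among them.

\begin{lemma}\label{lem:apex}
We have $\M\in\cC\afmod_\JJ$ if and only if $\M$ annihilates every $F\not\leq_J\JJ$ and $\M=\add(\JJ\M)$. If $\JJ$ is maximal, the second condition implies the first.
\end{lemma}

\begin{proof}
Suppose that $X\mid FY$, with $X$ and $F$ indecomposable. Then $X\mid FF^\star X$, so the constituent containing $X$ has apex $\geq_JF$. This shows that the first condition is necessary, and that the two conditions together are sufficient.

If $\M\in\cC\afmod_\JJ$, then each class $\Omega$ contains a summand of some $FX$ with $F\in\JJ$. So every element of $\Omega$ is a summand of some $AFX$. Each indecomposable summand of $AF$ lies in $\JJ$ or is annihilated, whence $\M=\add(\JJ\M)$. Finally, if $\JJ$ is maximal, then $FG=0$ for all $F\not\leq_J\JJ$ and $G\in\JJ$.
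\end{proof}

Let $\cC'$ be the quotient of $\cC$ by the biideal generated by all $\id_F$ with $F\not\leq_J\JJ$. A biideal of $\cC'$ contains no $\id_F$ with $F\in\JJ$ if and only if its restriction to $\add\JJ$ lies in the radical. Hence there is a largest such biideal $\II$, and one sets $\cC_{\leq\JJ}=\cC'/\II$. This quotient is \emph{$\JJ$-simple}: each of its non-zero biideals contains $\id_F$ for all $F\in\JJ$. Both $\cC'$ and $\cC_{\leq\JJ}$ are multifiab. They retain the cells of $\cC$ that are $\leq_J\JJ$, so $\JJ$ is maximal in both. The subquotients considered in \cite{MMMTZ} are
\[
\cC_{(\JJ)}=\cC'[\JJ],\quad\cC_{(\HH)}=\cC'[\HH],\quad\cC_\JJ=\cC_{\leq\JJ}[\JJ],\quad\cC_\HH=\cC_{\leq\JJ}[\HH].
\]

\begin{lemma}\label{lem:descent}
Pullback identifies $\cC'\afmod_\JJ$ with $\cC\afmod_\JJ$, and $\cC_{\leq\JJ}\stmod_\JJ$ with $\cC\stmod_\JJ$.
\end{lemma}

\begin{proof}
Pullback along a quotient does not change morphisms or modifications, so the first claim follows from Lemma \ref{lem:apex}. For the second, we must show that $\II$ annihilates each $\M\in\cC'\stmod_\JJ$. We argue as in Nakayama's lemma.

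For a stable ideal $\mathbf I$ of $\M$, let $\II\mathbf I$ be the ideal generated by all $\alpha\ch f$ with $\alpha\in\II$ and $f\in\mathbf I$. It is again stable. If $\II\M\neq0$, then $\M=\II\M=\II(\II\M)=\cdots$. So, for each $n$, the morphisms $\alpha_1\ch\cdots\ch\alpha_n\ch f$ with $\alpha_k\in\II$ generate $\M$ as an ideal. Let $F\in\JJ$. By the interchange law, $\id_F\ch\alpha_1\ch\cdots\ch\alpha_n$ is a vertical composite of $n$ morphisms of $\add\JJ$ that belong to $\II$. These are radical, so the composite vanishes for large $n$. Thus $F$ annihilates $\M$, a contradiction.
\end{proof}

\section{Strong $\HH$-reduction}\label{s3}

Until Subsection \ref{ss:main}, assume that $\JJ$ is maximal in $\cC$. Fix a diagonal $\HH$-cell $\HH=\LL\cap\LL^\star$ in $\JJ$ with source $\ti$, and put $\cA=\cC[\HH]$. By Lemma \ref{lem:apex}, the objects of $\cC\afmod_\JJ$ and $\cA\afmod_\HH$ are characterized by $\M=\add(\JJ\M)$ and $\N=\add(\HH\N)$, respectively.

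\subsection{Restriction and induction}

\begin{definition}
For $\M\in\cC\afmod_\JJ$, let $\Res\M=\add(\HH\M(\ti))$, with the restricted action of $\cA$.
\end{definition}

Since $KX\mid K(K^\star KX)$, we have $\Res\M\in\cA\afmod_\HH$. Morphisms and modifications restrict, so $\Res$ is a $2$-functor. We record two facts:
\begin{gather}
BY\in\Res\M\quad\text{for all }B\in\add\LL^\star,\ Y\in\M,\label{eq:down}\\
\M=\add\{FX: F\in\LL,\ X\in\Res\M\}.\label{eq:up}
\end{gather}
The first follows from $B\mid(BB^\star)B$ and \eqref{eq:corner}. For the second, fix $K\in\HH$. Each $G\in\JJ$ is a summand of some $AKA'$. Therefore $GY\mid(AK)(K^\star KA'Y)$, where $AK\in\add\LL$.

For an object $\tj$ of $\cC$, put $\R_\tj=\add(\LL^\star)\cap\cC(\tj,\ti)$. This is a birepresentation of $\cA$ under composition on the left. For $\N\in\cA\afmod_\HH$, the categories $\Hom_\cA(\R_\tj,\N)$ are additive and idempotent split, with finite dimensional morphism spaces. The bicategory $\cC$ acts on them by precomposition:
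\[
(G\Psi)(B)=\Psi(BG).
\]
By \eqref{eq:corner}, each $F\in\add\LL$ with target $\tj$ and each $X\in\N$ define an object
\[
\langle F,X\rangle\in\Hom_\cA(\R_\tj,\N),\qquad B\mapsto(BF)X.
\]
This is functorial and additive in $F$ and in $X$, and $G\langle F,X\rangle=\langle GF,X\rangle$.

\begin{definition}
Let $(\Ind\N)(\tj)$ be the additive closure of the objects $\langle F,X\rangle$ in $\Hom_\cA(\R_\tj,\N)$.
\end{definition}

These categories are preserved by $\cC$. They are finitary, because it suffices to use the finitely many indecomposable $F$ and $X$. Moreover, $\langle F,X\rangle\mid FF^\star\langle F,X\rangle$, so $\Ind\N\in\cC\afmod_\JJ$. For a morphism $\Phi\colon\N\to\N'$ we have $\Phi\circ\langle F,X\rangle\cong\langle F,\Phi X\rangle$. Hence postcomposition makes $\Ind$ a $2$-functor.

\begin{lemma}\label{lem:key}
For every $\Psi\in\Hom_\cA(\R_\tj,\N)$, the map
\[
\Hom(\langle F,X\rangle,\Psi)\to\Hom_\N(X,\Psi(F^\star)),\qquad\sigma\mapsto\sigma_{F^\star}\circ(\coev_FX),
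\]
is bijective.
\end{lemma}

\begin{proof}
Regard $\cA(\ti,\ti)$ as a birepresentation of $\cA$. In $\cA\afmod$, the morphism $(-)F^\star\colon\cA(\ti,\ti)\to\R_\tj$ is left adjoint to $(-)F\colon\R_\tj\to\cA(\ti,\ti)$, with unit $(-)\coev_F$ and counit $(-)\ev_F$. Apply the contravariant $2$-functor $\Hom_\cA(-,\N)$ and the Yoneda equivalence $\Hom_\cA(\cA(\ti,\ti),\N)\simeq\N$. It follows that $X\mapsto\langle F,X\rangle$ is left adjoint to $\Psi\mapsto\Psi(F^\star)$, with unit $\coev_FX$.
\end{proof}

\begin{proposition}\label{prop:inverse}
The $2$-functors $\Res$ and $\Ind$ are mutually quasi-inverse biequivalences between $\cC\afmod_\JJ$ and $\cA\afmod_\HH$.
\end{proposition}

\begin{proof}
By \eqref{eq:down}, we can define functors
\[
\eta\colon\M(\tj)\to\Hom_\cA(\R_\tj,\Res\M),\qquad\eta(Y)=(B\mapsto BY).
\]
They commute with the action of $\cC$. They are pseudonatural in $\M$, via the structure isomorphisms $B\Phi(Y)\cong\Phi(BY)$ of a morphism $\Phi$. For $F\in\LL$ and $X\in\Res\M$ we have $\eta(FX)=\langle F,X\rangle$. The composite
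\[
\Hom(FX,Y)\xrightarrow{\ \eta\ }\Hom(\langle F,X\rangle,\eta(Y))\xrightarrow{\ \cong\ }\Hom(X,F^\star Y)
\]
with the bijection of Lemma \ref{lem:key} is $f\mapsto F^\star f\circ(\coev_FX)$, which is bijective by adjunction. So $\eta$ is fully faithful by \eqref{eq:up}. As idempotents split in $\M$, its essential image is $\Ind\Res\M$. Thus $\mathrm{Id}\simeq\Ind\Res$.

Let $\Ind_0$ be the same construction for the triple $(\cA,\HH,\HH)$ in place of $(\cC,\JJ,\LL)$. Restriction is the identity for this triple, so we have just proved that $\mathrm{Id}\simeq\Ind_0$. It remains to compare $\Ind_0$ with $\Res\Ind$. By \eqref{eq:corner} and $K\mid KK^\star K$,
\[
\Res\Ind\N=\add\{\langle K,X\rangle:K\in\HH,\ X\in\N\}\subseteq\Hom_\cA(\R_\ti,\N).
\]
The same formula defines $\Ind_0\N$ inside $\Hom_\cA(\add\HH,\N)$. Restricting functors along $\add\HH\subseteq\R_\ti$ therefore gives a morphism $\Res\Ind\N\to\Ind_0\N$, which is $2$-natural in $\N$. It is fully faithful, since Lemma \ref{lem:key} identifies $\Hom(\langle K,X\rangle,\Psi)$ with $\Hom(X,\Psi(K^\star))$ on both sides. Its image contains all $\langle K,X\rangle$, so it is an equivalence.
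\end{proof}

\subsection{Exactness and simple transitivity}

Both properties can be expressed in a form that the biequivalence visibly preserves.

\begin{lemma}\label{lem:exact}
A morphism of birepresentations is exact if and only if it has a right adjoint in the $2$-category of birepresentations. Hence $\Res$ preserves and reflects exactness.
\end{lemma}

\begin{proof}
An exact functor between finite abelian categories has a right adjoint, and this adjoint preserves injectives. Conversely, an adjunction between finitary categories extends to their abelianizations, and a left exact left adjoint is exact. So $\Phi$ is exact if and only if its components have right adjoints $\Phi^r$.

In that case, the mates $F\Phi^r\to\Phi^rF$ of the structure isomorphisms make $\Phi^r$ a lax morphism, for which the unit and counit are modifications. This is doctrinal adjunction \cite{Ke}. The mates are invertible, because they arise from the isomorphisms $F^\star\Phi\cong\Phi F^\star$ by passing to right adjoints. Finally, any biequivalence preserves and reflects the existence of right adjoints.
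\end{proof}

\begin{lemma}\label{lem:simple}
A birepresentation $\M\in\cC\afmod_\JJ$ is simple transitive if and only if $\Res\M$ is.
\end{lemma}

\begin{proof}
The kernel of a morphism is a stable ideal. Each stable ideal $\mathbf I$ is the kernel of $\M\to\M/\mathbf I$, and $\M/\mathbf I$ lies in $\cC\afmod_\JJ$. So $\M\neq0$ is simple transitive if and only if every morphism out of $\M$ in $\cC\afmod_\JJ$ is zero or faithful. The same holds over $\cA$. Both $\Res$ and $\Ind$ preserve zero morphisms and faithful morphisms, since they act by restriction and postcomposition. The claim now follows from Proposition \ref{prop:inverse}.
\end{proof}

\subsection{The reduction theorem}\label{ss:main}

\begin{theorem}\label{thm:main}
Let $\cC$ be a multifiab bicategory, $\JJ$ any two-sided cell and $\HH\subseteq\JJ$ a diagonal $\HH$-cell. Restriction gives biequivalences
\begin{gather*}
\cC\afmod_\JJ\simeq\cC_{(\JJ)}\afmod_\JJ\simeq\cC_{(\HH)}\afmod_\HH,\\
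\cC_{\leq\JJ}\afmod_\JJ\simeq\cC_\JJ\afmod_\JJ\simeq\cC_\HH\afmod_\HH,\\
\cC\stmod_\JJ\simeq\cC_\HH\stmod_\HH.
\end{gather*}
They remain biequivalences when only exact morphisms are allowed. All birepresentations in these $2$-categories are cyclic.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:inverse} to $\cC'$, $\cC_{(\JJ)}$, $\cC_{\leq\JJ}$ and $\cC_\JJ$. The bicategory $\cA$ is $\cC_{(\HH)}$ in the first two cases and $\cC_\HH$ in the other two. Pullback to $\cC_{(\JJ)}$ or $\cC_\JJ$ commutes with $\Res$, and is therefore a biequivalence as well. With Lemma \ref{lem:descent}, this gives the first two lines. The third follows from the second by Lemmas \ref{lem:simple} and \ref{lem:descent}. Exact morphisms correspond by Lemma \ref{lem:exact}. By \eqref{eq:up}, the direct sum of the indecomposable objects of $\Res\M$ generates $\M$.
\end{proof}

\begin{remark}
In particular, the local equivalence of \cite[Theorem 4.33]{MMMTZ} is a biequivalence whenever $\cC$ is multifiab.
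\end{remark}

\section{Coalgebras and birepresentations}\label{s4}

We now supply the intermediate terms in \cite[Theorems 4.30 and 4.31]{MMMTZ}. In view of Theorem \ref{thm:main}, it is enough to work with $\cA=\cC_{(\HH)}$ or $\cA=\cC_\HH$.

\subsection{Internal cohoms}

Composition and actions extend to the injective abelianizations $\ul\cA$ and $\ul\N$, and are left exact in each variable \cite[Section 3]{MMMT}. Let $\ul{\add\HH}\subseteq\ul\cA$ consist of the kernels of morphisms in $\add\HH$. It is closed under summands, as one sees from minimal injective copresentations.

The next lemma is a form of \cite[Proposition 4.18]{MMMTZ}. Its proof adapts the Perron--Frobenius argument behind \cite[Theorem 2]{KMMZ}.

\begin{lemma}\label{lem:regular}
For $F,G\in\add\JJ$ and any $2$-morphism $\alpha$ of $\cC_{\leq\JJ}$, the morphism $F\alpha G$ is isomorphic to the direct sum of an identity and a zero morphism.
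\end{lemma}

\begin{proof}
Take $T,v,d,\lambda,\rho$ from Lemma \ref{lem:PF}, applied to $\cC_{\leq\JJ}$. Each morphism $\beta$ of $\add\JJ$ is isomorphic to $\id_U\oplus\beta'$ with $\beta'$ radical. The object $U$ is the image of $\beta$ modulo the radical, so $r(\beta):=d(U)$ is well defined and additive on direct sums. We have
\[
r(T\beta T)=\lambda\rho\,r(\beta)+r(T\beta'T).
\]
Put $\beta=F\alpha G$ and sum over $F,G\in\JJ$ with weights $v_Fv_G$. Since $Tv=\lambda v$ and $vT=\rho v$, the left-hand side and the first term on the right have the same sum. Hence $r(T\beta'T)=0$ for each such $\beta$, which means that the biideal generated by $\beta'$ is radical. By $\JJ$-simplicity, $\beta'=0$.
\end{proof}

Let $\N\in\cA\afmod_\HH$ and $X\in\N$. The left exact functor $(-)X\colon\ul\cA\to\ul\N$ has a left adjoint $[X,-]$, the \emph{internal cohom}. This adjoint is exact, because $(-)X$ preserves injectives. It is $\cA$-equivariant by the argument of Lemma \ref{lem:exact}. For $K\in\cA$ we have $[KX,Y]\cong[X,Y]K^\star$, since both sides represent $P\mapsto\Hom(Y,PKX)$.

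For a coalgebra $C$ in $\ul\cA$, let $\comod(C)$ be the category of right comodules and $\inj(C)$ its subcategory of injectives. The cofree functor $P\mapsto PC$ is right adjoint to the exact forgetful functor. If a comodule $Y$ embeds in $K\in\cA$ as an object of $\ul\cA$, then it embeds as a comodule in $KC$, via $Y\to YC\to KC$. It follows that $\inj(C)=\add\{KC:K\in\cA\}$ and that $\comod(C)$ is its abelianization.

\begin{proposition}\label{prop:coalg}
Let $\N\in\cA\afmod_\HH$, choose $X$ with $\add X=\N$, and put $C=[X,X]$. Then $C$ is a coalgebra in $\ul{\add\HH}$ and $\N\simeq\inj(C)$. If $\cA=\cC_\HH$, then $C\in\add\HH$.
\end{proposition}

\begin{proof}
The equivalence is the standard one from \cite{Os,MMMT}. Transposing the composite of units $Y\to[X,Y]X\to[X,Y]CX$ gives the comultiplication of $C$ and a coaction on each $[X,Y]$. The counit is the transpose of $\id_X$. The resulting equivariant functor $[X,-]\colon\N\to\comod(C)$ sends $KX$ to $KC$, and
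\[
\Hom_C([X,Y],KC)\cong\Hom([X,Y],K)\cong\Hom(Y,KX).
\]
So it is fully faithful, with essential image $\inj(C)$.

To locate $C$, we use the framing idea of \cite{MMMTZ}, but only for underlying $1$-morphisms. Choose $K\in\add\HH$ and $Z\in\N$ with $X\mid KZ$. Write $[Z,Z]=\ker\alpha$ with $\alpha$ in $\cA$. Then
\[
C\mid[KZ,KZ]\cong K[Z,Z]K^\star\cong\ker(K\alpha K^\star)\in\ul{\add\HH}.
\]
For $\cA=\cC_\HH$, this kernel lies in $\add\HH$ by Lemma \ref{lem:regular}.
\end{proof}

\subsection{Bicomodules}

For $\mathcal X=\ul{\add\HH}$ or $\mathcal X=\add\HH$, let $\cB(\mathcal X)$ be the bicategory of coalgebras, biinjective bicomodules and bicomodule homomorphisms in $\mathcal X$. Here \emph{biinjective} means injective on each side, and composition is the cotensor product $\square$.

Let $C\in\mathcal X$ be a coalgebra. The embeddings $Y\to KC$ above show that a comodule in $\mathcal X$ is injective if and only if it lies in $\add(\HH C)$, and similarly for left comodules. So $\cB(\mathcal X)$ does not change if the ambient bicategory $\cC_{(\HH)}$ is replaced by $\cC_{(\JJ)}$, or $\cC_\HH$ by $\cC_\JJ$. Taking $Y=C$ gives $\inj(C)=\add(\HH C)$. Hence $\inj(C)\in\cA\afmod_\HH$, and all its objects lie in $\mathcal X$.

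\begin{theorem}\label{thm:coalg}
The assignments $C\mapsto\inj(C)$ and $V\mapsto-\square_CV$ define biequivalences
\[
\cB(\ul{\add\HH})\simeq\cC_{(\HH)}\afmod^{\mathrm{ex}}_\HH,\qquad
\cB(\add\HH)\simeq\cC_\HH\afmod^{\mathrm{ex}}_\HH,
\]
where the left-hand sides are formed over $\cC_{(\HH)}$ and $\cC_\HH$, respectively.
\end{theorem}

\begin{proof}
Essential surjectivity is Proposition \ref{prop:coalg}. On morphisms we use the Eilenberg--Watts argument. Let $C,D$ be any coalgebras in $\ul\cA$, and let $\Phi\colon\comod(C)\to\comod(D)$ be left exact and $\cA$-equivariant. Taking kernels shows that $\Phi$ is $\ul\cA$-equivariant, so $V=\Phi(C)$ is a $C$-$D$-bicomodule. Applying $\Phi$ to the equalizer $Y\to YC\rightrightarrows YCC$ gives $\Phi\cong-\square_CV$, naturally in $\Phi$. Conversely, $C\square_CV\cong V$. Thus such functors are equivalent to bicomodules, and composition corresponds to the cotensor product.

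Since $\Phi(KC)\cong KV$, the functor $\Phi$ preserves injectives if and only if $V$ is injective over $D$. Assume this. It remains to show that $\Phi$ is exact if and only if $V$ is injective over $C$.

If $V\mid CK$ as a left comodule, with $K\in\cA$, then $Y\square_CV$ is naturally a summand of $YK$, so $\Phi$ is exact. Conversely, let $\Phi$ be exact, with equivariant right adjoint $\Phi^r$. Viewed as a functor to $\ul\cA$, it has the right adjoint $P\mapsto\Phi^r(PD)\cong P\,\Phi^r(D)$. As $\Phi^r(D)$ is injective, this is a summand of $P\mapsto PKC$ for some $K\in\cA$. Passing to left adjoints shows that $-\square_CV$ is an equivariant summand of $(-)K^\star\cong-\square_C(CK^\star)$. The case $D=\one$ of the first paragraph now gives $V\mid CK^\star$ as a left comodule.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:coalg} together contain all assertions of \cite[Theorems 4.30--4.32]{MMMTZ}.

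\section{The double centralizer theorem}\label{s5}

Let $\cA=\cC_\HH$ and let $\M\in\cA\afmod_\HH$ be non-zero. Choose $X$ with $\add X=\M$ and put $C=[X,X]$. By Proposition \ref{prop:coalg}, the functor $[X,-]$ maps $\M$ into $\add\HH$. So each $Y\in\M$ defines an endomorphism $\Theta_Y=[X,-]Y$ of the birepresentation $\M$.

Let $\cD$ be $\Hom_\cA(\M,\M)$, or any full monoidal subcategory of it containing all $\Theta_Y$. This allows for the finitary version used in \cite[Remark 5.2]{MMMTZ}. Let $\cE$ be the category of left exact $\cD$-equivariant endofunctors of $\ul\M$. Kernels in $\cE$ are computed pointwise. The action of $\ul\cA$ gives a monoidal functor $\can\colon\ul\cA\to\cE$.

For simple transitive $\M$, the following is \cite[Theorem 5.3]{MMMTZ}, read as explained in Remark \ref{rem:inj}. Related results are in \cite[Theorem 7.12.11]{EGNO}, \cite{DS} and \cite{MMV}.

\begin{theorem}
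The functor $\can$ restricts to an equivalence from $\add\HH$ to the category of injective objects of $\cE$.
\end{theorem}

\begin{proof}
Define a left exact functor $\Gamma\colon\cE\to\ul\cA$ by $\Gamma\Psi=[X,\Psi X]$. For $Y\in\M$, the equivariant structure of $\Psi$ gives
\[
\Psi(CY)=\Psi\Theta_Y(X)\cong\Theta_Y(\Psi X)=(\Gamma\Psi)Y.
\]
This is natural in $\Psi$ and $Y$. It is $\cD$-equivariant in $Y$, because $\Theta\Theta_Y\cong\Theta_{\Theta Y}$ in $\cD$, and the structure isomorphisms $\Theta\Psi\cong\Psi\Theta$ are natural and multiplicative in $\Theta\in\cD$. By left exactness we obtain
\begin{equation}\label{eq:Gamma}
\Psi\can(C)\cong\can(\Gamma\Psi)\quad\text{in }\cE.
\end{equation}
For $\Psi=\can(P)$, this is induced by the natural isomorphism $[X,PX]\cong PC$, which we treat as an identification.

Put $u=u_C\colon\one\to CC^\star$. Since $C\neq0$ and $\HH$ is both a left and a right cell of $\cA$, we have $\add\HH=\add(\HH C^\star)$ and $\M=\add(C\M)$. By Lemma \ref{lem:split}, the maps $Ku$ and $uY$ are therefore split monomorphisms for all $K\in\add\HH$ and $Y\in\M$. Let $t$ be a retraction of $Ku$. For $P\in\ul\cA$ and $\sigma\colon\can(P)\to\can(K)$, the interchange law and \eqref{eq:Gamma} give
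\[
\sigma=\can(t)\circ\big(\sigma\can(CC^\star)\big)\circ\can(Pu)=\can\big(t\circ(\Gamma\sigma)C^\star\circ Pu\big).
\]
If $\sigma=\can(\alpha)$, then $\Gamma\sigma=\alpha C$ and the last bracket equals $\alpha$. So $\can$ is bijective on $\Hom(P,K)$. In particular, it is fully faithful on $\add\HH$. Moreover,
\[
\Hom_\cE(\Psi,\can(KC^\star))\cong\Hom_\cE(\Psi\can(C),\can(K))\cong\Hom(\Gamma\Psi,K).
\]
As $\Gamma$ is left exact and $K$ is injective in $\ul\cA$, the object $\can(KC^\star)$ is injective. Hence so is every object of $\can(\add\HH)$.

Finally, given $\Psi\in\cE$, embed $\Psi X$ into some $Z\in\M$. The composite
\[
\Psi\xrightarrow{\Psi\can(u)}\Psi\can(CC^\star)\cong\can((\Gamma\Psi)C^\star)\longrightarrow\can([X,Z]C^\star)
\]
is monic on the objects of $\M$, and hence monic in $\cE$. If $\Psi$ is injective, it splits. Since $\can$ is fully faithful on the idempotent split category $\add\HH$, it follows that $\Psi\cong\can(K)$ for some $K\in\add\HH$.
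\end{proof}

\begin{remark}\label{rem:inj}
Injectivity in $\cE$ is the notion used in the proof in \cite{MMMTZ}, where it appears as injectivity of bicomodules. The wording of the statement there refers to the underlying endofunctors instead, and that weaker condition does not suffice. For example, let $\cC$ be the category of finite dimensional representations of $\mathbb Z/2\mathbb Z$ in characteristic $2$, acting on vector spaces through the forgetful functor. The apex $\HH$ consists of the regular representation. The identity functor of vector spaces is equivariant and is an injective endofunctor, but it is not given by tensoring with a free module.
\end{remark}

\end{document}
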